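# A polynomial improvement for the diagonal Erdős–Gyárfás problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,p,q)$ be the least number of colours in an edge-colouring of $K_n$ in which every $p$-clique receives at least $q$ colours. For general $p$, the best known upper bound on $f(n,p,p)$ has been the local lemma bound $O(n^{2/(p-1)})$, improved by a power of $\log n$. We improve it by a power of $n$ for every $p\ge 7$. The construction multiplies a random colouring by an algebraic colouring with a large symmetry group. The symmetry makes many of the bad events in the local lemma coincide.

## 1. Introduction

Throughout, $p$ and $q$ are fixed, $n\to\infty$, and implied constants may depend on $p$. Erdős and Gyárfás [8] proved
$$f(n,p,q)=O\Big(n^{\frac{p-2}{\binom p2-q+1}}\Big).$$
Bennett, Dudek and English [4] improved this to
$$f(n,p,q)=O\Big(\big(n^{p-2}/\log n\big)^{\frac1{\binom p2-q+1}}\Big) \tag{1}$$
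for $q\le (p^2-26p+55)/4$. Bennett, Delcourt, Li and Postle [3] then proved (1) whenever $\binom p2-q+1$ does not divide $p-2$.

Conlon, Fox, Lee and Sudakov [7] showed that $f(n,p,p-1)=n^{o(1)}$. The diagonal $q=p$ is the first case of polynomial growth. For general $p\ge4$, the best known bounds, from [8] and [3, 4], are
$$n^{\frac1{p-2}}-1\;\le\; f(n,p,p)\;=\;O\Big(n^{\frac2{p-1}}(\log n)^{-1/\binom{p-1}2}\Big). \tag{2}$$
To my knowledge, the exponent $2/(p-1)$ had been lowered for only four values of $p$. Mubayi [9] proved $f(n,4,4)\le n^{1/2+o(1)}$. Cameron and Heath [5, 6] proved
$$f(n,5,5)\le n^{1/3+o(1)},\qquad f(n,6,6)\le n^{1/3+o(1)},\qquad f(n,8,8)\le n^{1/4+o(1)}.$$
We lower it for all the remaining values.

**Theorem 1.** *For every fixed $p\ge7$,*
$$f(n,p,p)\;\le\; n^{\frac{p-2}{\binom{p-1}2+2}+o(1)}\;=\;n^{\frac2{p-1}-\frac{8}{(p-1)(p^2-3p+6)}+o(1)}.$$

This improves the best known bound by a power of $n$ for $p=7$ and for every $p\ge9$. For $p=8$ the bound of [6] remains better.

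| $p$ | previous exponent | Theorem 1 |
|---|---|---|
| 7 | $1/3$ | $5/17$ |
| 9 | $1/4$ | $7/30$ |
| 10 | $2/9$ | $4/19$ |
| 29 | $1/14$ | $27/380$ |

The range of the main theorem of [4] contains $q=p$ for every $p\ge29$. For all these pairs, Theorem 1 replaces its logarithmic saving by a polynomial one. Together with [5, 6, 9], it shows that the exponent in the upper bound (2) is not optimal for any $p\ge4$. The result concerns the diagonal only: I do not improve (1) for $q>p$.

**Method.** Following Mubayi [9] and Cameron and Heath [5, 6], we first spend $n^{o(1)}$ colours to force every bad clique to have a tree-like colouring. To eliminate these cliques, we take vertices $(w,x)\in W\times X$ and give an edge the further colour
$$h(w,w')K(x,x')\in\mathbb F_k^*.$$
Here $h$ is random and $|X|\approx k^3$. The function $K$ is essentially the one defining the $K_{3,3}$-free projective norm graph of Alon, Rónyai and Szabó [2].

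The event that a given tuple has a given tree-like colouring is unchanged by a group of about $k^8$ transformations of its $X$-coordinates. On the other hand, each random variable $h(w,w')$ is shared by only about $k^6$ edges. The local lemma therefore gains a factor $k^2$, which is the "$+2$" in Theorem 1.

The difficulty is that cliques with repeated $W$-coordinates involve fewer random variables. We control them by linear algebra in characteristic 2. A bad clique has at most three such repetitions, and they confine its $X$-coordinates enough to compensate for the lost randomness.

## 2. Tools

A *split tree* $T$ on a finite nonempty set $S$ is a rooted binary tree whose nodes are subsets of $S$. Its root is $S$, its leaves are the singletons, and each non-leaf node is the disjoint union of its two children $A$ and $B$. We call $(A,B)$ a *split*. A pair *crosses* this split if it has one element in $A$ and one in $B$. There are $|S|-1$ splits, and every pair crosses exactly one.

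A function on the pairs of $S$ is *$T$-constant* if, for each split, it is constant on the pairs crossing that split. We use two immediate facts.

* **(T1)** If $Z$ is a node and $v\in S\setminus Z$, then all pairs $vu$ with $u\in Z$ cross the same split, and $Z$ lies on one side of that split.
* **(T2)** For nonempty $S'\subseteq S$, the nonempty intersections of the nodes with $S'$ form a split tree $T'$ on $S'$. A $T$-constant function restricts to a $T'$-constant function.

The following is contained in Theorem 1.1 of Cameron and Heath [6], which builds on [7]. The cliques concerned are called *leftover structures* there.

**Theorem 2** (Cameron–Heath). *For fixed $p\ge3$ there is an edge-colouring $\psi$ of $K_N$ with $N^{o(1)}$ colours such that every $p$-set $S$ spans at least $p-1$ colours. Moreover, if $S$ spans exactly $p-1$ colours, then $\psi$ is $T$-constant on $S$ for some split tree $T$.*

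We use the Lovász local lemma in the following standard form.

**Lemma 3.** *Consider finitely many events, each determined by a specified nonempty set of at most $r$ variables from an independent family. Suppose that, for each variable, the probabilities of the events involving it sum to at most $1/(4r)$. Then with positive probability none of the events occurs.*

*Proof.* Give each event $\mathcal E$ the weight $y_{\mathcal E}=2\Pr(\mathcal E)\le 1/2$. The weights of the other events $\mathcal E'$ sharing a variable with $\mathcal E$ sum to at most $1/2$. Hence
$$y_{\mathcal E}\prod_{\mathcal E'}(1-y_{\mathcal E'})\ge y_{\mathcal E}/2=\Pr(\mathcal E),$$
and the general local lemma [1, Lemma 5.1.1] applies. ∎

The next lemma is what limits repetitions in a bad clique.

**Lemma 4.** *Let $T$ be a split tree on $Z$. Let $M$ be a symmetric $Z\times Z$ matrix over a field of characteristic 2. Suppose its diagonal is zero and its off-diagonal entries are nonzero and $T$-constant. If $M\lambda=0$ and $\sum_{u\in Z}\lambda_u=0$, then $\lambda=0$.*

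*Proof.* We first show by induction that $M$ is nonsingular when $|Z|$ is even. Suppose $M\lambda=0$. Choose sibling leaves $u,u'$ and put $c=M_{uu'}\ne0$. By (T1), $M_{uv}=M_{u'v}$ for all $v\notin\{u,u'\}$. Adding rows $u$ and $u'$ gives $c(\lambda_u+\lambda_{u'})=0$, so $\lambda_u=\lambda_{u'}$.

The contributions of $\lambda_u$ and $\lambda_{u'}$ therefore cancel in every other row. By (T2) and induction, $\lambda_v=0$ for all $v\notin\{u,u'\}$; this is vacuous if $|Z|=2$. Row $u$ now gives $c\lambda_{u'}=0$. Thus $\lambda=0$.

If $|Z|$ is odd, add an index $*$ with $M_{**}=0$ and $M_{*u}=M_{u*}=1$ for $u\in Z$. The enlarged matrix has even order and satisfies the hypotheses, with root split $(Z,\{*\})$. It annihilates $(\lambda,0)$, so $\lambda=0$. ∎

## 3. The algebraic ingredient

We use the classical elliptic quadric in even characteristic, and prove the properties we need.

Let $k$ be a power of 2. Put $F=\mathbb F_k$ and $E=\mathbb F_{k^2}$, and write $\bar z=z^k$ for $z\in E$. For a matrix $g$ over $E$, let $g^\dagger$ be its conjugate transpose. The Hermitian matrices
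$$H=\left\{\begin{pmatrix}a&z\\ \bar z&b\end{pmatrix}: a,b\in F,\ z\in E\right\}$$
form a 4-dimensional vector space over $F$. Define
$$\langle x,x'\rangle=\det(x+x')+\det x+\det x'=ab'+a'b+z\bar z'+\bar zz'.$$
This is a nondegenerate symmetric $F$-bilinear form, and $\langle x,x\rangle=0$ for all $x$. A subspace is *totally isotropic* if the form vanishes identically on it. By nondegeneracy, such a subspace has dimension at most 2.

Let $X$ be the set of rank-one matrices in $H$. These are exactly the matrices $vv^\dagger$ with $0\ne v\in E^2$, because the norm map $E^*\to F^*$ is surjective.

For $x\in X$, let $[x]\in\Omega:=\mathbb P^1(E)$ be its column space. We call $[x]$ the *point* of $x$. Then $[x]=[y]$ if and only if $y\in F^*x$. Thus
$$|\Omega|=k^2+1,\qquad |X|=(k^2+1)(k-1).$$
For a subspace $Y\subseteq H$, put $\Omega(Y)=\{[x]:x\in X\cap Y\}$.

The group $G=SL_2(E)$ acts $F$-linearly on $H$ by $x\mapsto gxg^\dagger$. It preserves $X$ and the form, and induces the usual action on $\Omega$. Every element of $E^*$ is a square, so $G$ maps onto $PGL_2(E)$. In particular, $G$ is 3-transitive on $\Omega$.

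**Lemma 5.**

1. *For $x,y\in X$, we have $\langle x,y\rangle=0$ if and only if $[x]=[y]$. In particular, $|\Omega(Y)|\le1$ if $Y$ is totally isotropic.*
2. *If $\dim Y=1,2,3$, then $|\Omega(Y)|$ is at most $1,\ 2,\ k+2$ respectively. In particular, three elements of $X$ with distinct points are linearly independent.*

*Proof.* Write $x=uu^\dagger$ and $y=vv^\dagger$, and let $P$ be the matrix with columns $u,v$. Then
$$\langle x,y\rangle=\det(x+y)=\det(PP^\dagger)=\det P\cdot\overline{\det P}.$$
This proves part 1.

In part 2, dimension 1 is trivial. If $x,y\in X$ have distinct points, then $\det(\alpha x+\beta y)=\alpha\beta\langle x,y\rangle$ for $\alpha,\beta\in F$. This vanishes only when $\alpha\beta=0$, which settles dimension 2.

In dimension 3, fix $x\in X\cap Y$, if there is one. The $k+1$ two-dimensional subspaces of $Y$ containing $x$ cover $Y$. Each contributes at most one point besides $[x]$. ∎

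For $x,y\in X$, define $K(x,y)\in F^*$ and an integer $\varepsilon(x,y)\in\{1,-1\}$ by
$$\big(K(x,y),\varepsilon(x,y)\big)=\begin{cases}(\langle x,y\rangle,\ 1)&\text{if }[x]\ne[y],\\ (\lambda,\ -1)&\text{if }y=\lambda x,\ \lambda\in F^*.\end{cases}$$
Both functions are $G$-invariant. For $\alpha,\beta\in F^*$,
$$K(\alpha x,\beta y)=\alpha^{\varepsilon(x,y)}\beta\,K(x,y). \tag{3}$$

## 4. The colouring and its bad sets

Fix $p\ge7$. Let $W=\{1,\dots,L\}$, where $L$ will be chosen later, and let $V=W\times X$ and $N=|V|$. Write a vertex as $v=(w_v,x_v)$.

Encode $v$ by the binary expansion of $w_v$, padded to a fixed length, followed by a fixed-length binary code for $x_v$. We may take the total length to be $O(\log N)$. Order $V$ lexicographically by these strings, so that $w_u<w_v$ implies $u<v$. Let $\iota(uv)$ be the first position where the strings of $u$ and $v$ differ.

Let $\psi$ be the colouring of the pairs of $V$ from Theorem 2. Given values $h(w,w')\in F^*$ for $w<w'$, put $h(w,w)=1$. For $u<v$, define
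$$\chi(uv)=\Big(\psi(uv),\ \iota(uv),\ \varepsilon(x_u,x_v),\ h(w_u,w_v)K(x_u,x_v)\Big). \tag{4}$$
This colouring uses at most $kN^{o(1)}$ colours. Call a $p$-set *bad* if it spans at most $p-1$ colours of $\chi$.

In this section $h$ is arbitrary and $S$ is a bad set. A split tree on a linearly ordered set is *ordered* if each split can be written $(A,B)$ with every element of $A$ preceding every element of $B$. The *blocks* of $S$ are its nonempty intersections with the sets $\{w\}\times X$. Denote them by $S_1,\dots,S_s$, in increasing order of $w$.

**Lemma 6.** *There is an ordered split tree $T$ on $S$ such that $\chi$ is $T$-constant and every block is a node. Moreover, for each block $S_i$:*

1. *if $v\in S\setminus S_i$, then $\langle x_v,x_u\rangle$ is the same for all $u\in S_i$;*
2. *on pairs of distinct vertices of $S_i$, the function $\langle x_u,x_{u'}\rangle$ is nonzero, and it is constant across each split inside $S_i$.*

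*Proof.* The colouring $\chi$ refines $\psi$, and $\psi$ has at least $p-1$ colours on $S$. Hence both have exactly $p-1$ colours on $S$, with the same colour classes. By Theorem 2, $\chi$ is $T$-constant for some split tree $T$.

Consider a split $(A,B)$ on which $\iota$ takes the value $j$. All strings in $A\cup B$ agree before position $j$. At position $j$, all strings on one side have a 0 and all strings on the other have a 1. So $T$ is ordered.

Let $Z$ be the smallest node containing $S_i$. If $Z$ is a leaf, then $Z=S_i$. Otherwise its split separates two vertices with the same $W$-coordinate. Its position $j$ therefore lies in the code for the $X$-coordinate. All vertices of $Z$ then have the same $W$-coordinate, so again $Z=S_i$.

For part 1, the edges from $v$ to $S_i$ have the same colour by (T1). They have the same orientation and use the same value of $h$. So they have the same values of $\varepsilon$ and $K$. If $\varepsilon=1$, the products $\langle x_v,x_u\rangle$ all equal this value of $K$. If $\varepsilon=-1$, they are all zero.

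For part 2, recall that $h=1$ inside a block. It is therefore enough to show that $\varepsilon=1$ on every split $(A,B)$ inside $S_i$.

Suppose instead that $\varepsilon=-1$ on such a split, with $A$ preceding $B$. Then there is $\lambda\in F^*$ such that $x_{u'}=\lambda x_u$ for all $u\in A$ and $u'\in B$. Distinct vertices of a block have distinct $X$-coordinates. Hence $A=\{u\}$, $B=\{u'\}$ and $\lambda\ne1$.

Take any third vertex $v\in S$. By (T1), and because $T$ is ordered, the edges $vu$ and $vu'$ have the same colour and orientation. They also use the same value of $h$. But by (3), their values of $K$ differ by a factor $\lambda^{\pm1}\ne1$. This is a contradiction. ∎

Put $m=p-s$, the number of repetitions among the $W$-coordinates of $S$. For $0\le m\le3$, define the *$m$-admissible* tuples in $\Omega^{p-m}$ as follows.

* For $m=0$, every tuple is admissible.
* For $m=1$, a tuple is admissible if all but at most one of its entries lie in $\Omega(Y)$ for some 3-dimensional subspace $Y$.
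* For $m=2,3$, a tuple is admissible if its entries take at most three distinct values.

These conditions are $G$-invariant.

**Lemma 7.** *We have $m\le3$. For any choice of $v_i\in S_i$, the tuple $([x_{v_1}],\dots,[x_{v_s}])$ is $m$-admissible.*

*Proof.* Define
$$D_i=\Big\{\sum_{u\in S_i}\lambda_ux_u:\ \lambda_u\in F,\ \sum_{u\in S_i}\lambda_u=0\Big\},\qquad U=D_1+\dots+D_s.$$
By Lemma 6(1),
$$D_i\perp x_v\quad\text{for every }v\in S\setminus S_i. \tag{5}$$

Suppose that $\sum_{u\in S}\lambda_ux_u=0$, where the coefficients sum to zero on each block. Take the product with $x_v$ for $v\in S_i$. By (5), the other blocks contribute nothing, so
$$\sum_{u\in S_i}\langle x_v,x_u\rangle\lambda_u=0\qquad\text{for all }v\in S_i.$$
By Lemma 6(2), Lemma 4 applies to this system and gives $\lambda_u=0$ for all $u\in S_i$. This holds for every $i$. Hence the sum defining $U$ is direct and $\dim D_i=|S_i|-1$. In particular,
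$$\dim U=m\le4.$$

Let $t$ be the number of blocks with at least two vertices, and choose a nonzero vector of $D_i$ for each such block. These vectors are linearly independent. They are pairwise orthogonal by (5), and each is orthogonal to itself. So they span a totally isotropic subspace, and $t\le2$.

If $\{v\}$ is a singleton block, then (5) gives $x_v\in U^\perp$, a subspace of dimension $4-m$. There is nothing to prove when $m=0$. The other cases are as follows.

* If $m=1$, then $t=1$, and the points of all singleton blocks lie in $\Omega(U^\perp)$, with $\dim U^\perp=3$.
* If $m=2$ and $t=1$, the singleton blocks give at most two points by Lemma 5(2). The remaining block gives one more.
* If $m=2$ and $t=2$, then $U$ is totally isotropic, so $U^\perp=U$. The singleton blocks give at most one point by Lemma 5(1). The remaining blocks give at most two more.
* If $m=3$, then $\dim U^\perp=1$. The singleton blocks give at most one point, and the remaining blocks give at most two more.
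* If $m=4$, then $U^\perp=0$, so there are no singleton blocks. Then $p=m+t\le6$, contrary to $p\ge7$. ∎

**Lemma 8.** *The number of $G$-orbits of $m$-admissible tuples is $O(k^{e_m})$, where*
$$e_0=2(p-3),\qquad e_1=p-3,\qquad e_2=e_3=0.$$

*Proof.* By 3-transitivity, the tuples taking at most three distinct values form $O(1)$ orbits. This settles $m=2,3$. For $m=0,1$, it remains to count tuples taking at least four distinct values.

For $m=0$, move three distinct entries to $0,1,\infty$. There are $O(1)$ choices for their positions, and $k^2+1$ choices for each of the other $p-3$ entries.

For $m=1$, there are $p-2$ entries lying in some $\Omega(Y)$ with $\dim Y=3$, and at least three of these are distinct. Move three distinct ones to $0,1,\infty$. By Lemma 5(2), this determines $Y$, and each of the other $p-5$ entries in $\Omega(Y)$ has at most $k+2$ choices. The remaining entry has $k^2+1$ choices. Including the choice of positions, the total is $O(k^{p-3})$. ∎

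## 5. Proof of Theorem 1

Put
$$d=\frac{\binom{p-1}2+2}{p-2}=\frac{p-1}2+\frac2{p-2}>3,\qquad L=\lfloor ck^{d-3}\rfloor,$$
where $c=c(p)\in(0,1)$ is a small constant and $k$ is a large power of 2. Choose the values $h(w,w')$, for $w<w'$, independently and uniformly from $F^*$.

### The events

Let $0\le m\le3$ and $s=p-m$. Consider the following data:

* a sequence $\mathbf w=(w_1<\dots<w_s)$ in $W$;
* an ordered split tree $T$ on $\{1,\dots,s\}$;
* a tuple $\mathbf x\in X^s$ such that $([x_1],\dots,[x_s])$ is $m$-admissible and $\varepsilon(x_i,x_j)$ is $T$-constant.

Let $\mathcal E(\mathbf w,T,\mathbf x)$ be the event that the function
$$\{i<j\}\longmapsto h(w_i,w_j)K(x_i,x_j)$$
is $T$-constant.

If a bad set exists, choose one vertex from each of its blocks. Lemmas 6 and 7, together with (T2), show that one of these events occurs. It therefore suffices to avoid them all.

The $\binom s2$ values $h(w_i,w_j)K(x_i,x_j)$ are independent and uniform in $F^*$, and $T$ has $s-1$ splits. Hence
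$$\Pr\big(\mathcal E(\mathbf w,T,\mathbf x)\big)=(k-1)^{s-1-\binom s2}=(k-1)^{-\binom{s-1}2}. \tag{6}$$

### Many events coincide

Fix $\mathbf w$ and $T$. Let $(A,B)$ be the root split of $T$, with $1\in A$ and $s\in B$. Each of the following operations on $\mathbf x$ preserves the conditions above and leaves the event unchanged.

1. Apply one element of $G$ to every $x_i$. This changes no value $K(x_i,x_j)$.
2. For $\alpha,\beta\in F^*$, multiply $x_i$ by $\alpha$ for all $i\in A$, and by $\beta$ for all $i\in B$.

To check the second operation, note that in every split, all vectors on a given side are multiplied by the same scalar. Also, $\varepsilon$ is constant across the split. By (3), all values $K(x_i,x_j)$ crossing that split are multiplied by a common factor, so the event is unchanged.

By the first operation and Lemma 8, we may assume that $([x_1],\dots,[x_s])$ is one of $O(k^{e_m})$ fixed orbit representatives. Given its point, each $x_i$ has $k-1$ possibilities. By the second operation, we may prescribe the choices of $x_1$ and $x_s$. Thus, for fixed $\mathbf w$ and $T$, the number of distinct events is
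$$O(k^{e_m+s-2}). \tag{7}$$
We keep one copy of each.

### Applying the local lemma

Fix a variable $h(w,w')$. For each $m$, at most $L^{s-2}\le c\,k^{(d-3)(s-2)}$ sequences $\mathbf w$ contain both $w$ and $w'$. There are $O(1)$ trees $T$. By (6) and (7), the probabilities of the events involving this variable sum to at most
$$C c\sum_{m=0}^3k^{\eta_m},$$
where $C$ depends only on $p$ and, with $s=p-m$,
$$\begin{aligned}\eta_m&=(d-3)(s-2)+e_m+(s-2)-\binom{s-1}2\\ &=e_m-(p-m-2)\Big(2-\frac m2-\frac2{p-2}\Big).\end{aligned}$$
Since $p\ge7$, we have
$$\begin{aligned}
\eta_0&=2(p-3)-\big(2(p-2)-2\big)=0,\\
\eta_1&=-(p-3)\Big(\frac12-\frac2{p-2}\Big)<0,\\
\eta_2&=-(p-4)\Big(1-\frac2{p-2}\Big)<0,\\
\eta_3&=-(p-5)\Big(\frac12-\frac2{p-2}\Big)<0.
\end{aligned}$$
The sum of probabilities is therefore at most $4Cc$.

Each event involves at most $\binom p2$ variables. Choose $c\le 1/\big(16C\binom p2\big)$. By Lemma 3, some choice of $h$ avoids every event. For this $h$, every $p$-clique receives at least $p$ colours under $\chi$.

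The colouring has
$$N=L(k^2+1)(k-1)=\Theta(k^d)$$
vertices and uses at most $kN^{o(1)}$ colours. Given large $n$, let $k$ be the least power of 2 for which $N\ge n$. Then $k=\Theta(n^{1/d})$ and $N=\Theta(n)$. Restricting the colouring to $n$ vertices gives
$$f(n,p,p)\le n^{1/d+o(1)}=n^{\frac{p-2}{\binom{p-1}2+2}+o(1)}.\qquad ∎$$

## References

[1] N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.

[2] N. Alon, L. Rónyai and T. Szabó, Norm-graphs: variations and applications, *J. Combin. Theory Ser. B* 76 (1999), 280–290.

[3] P. Bennett, M. Delcourt, L. Li and L. Postle, On generalized Ramsey numbers in the non-integral regime, *Electron. J. Combin.* 33(2) (2026), P2.18; arXiv:2212.10542.

[4] P. Bennett, A. Dudek and S. English, A random coloring process gives improved bounds for the Erdős–Gyárfás problem on generalized Ramsey numbers, *Electron. J. Combin.* 32(2) (2025), P2.21.

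[5] A. Cameron and E. Heath, A $(5,5)$-colouring of $K_n$ with few colours, *Combin. Probab. Comput.* 27 (2018), 892–912.

[6] A. Cameron and E. Heath, New upper bounds for the Erdős–Gyárfás problem on generalized Ramsey numbers, *Combin. Probab. Comput.* 32 (2023), 349–362; arXiv:2006.09577.

[7] D. Conlon, J. Fox, C. Lee and B. Sudakov, The Erdős–Gyárfás problem on generalized Ramsey numbers, *Proc. Lond. Math. Soc.* (3) 110 (2015), 1–18.

[8] P. Erdős and A. Gyárfás, A variant of the classical Ramsey problem, *Combinatorica* 17 (1997), 459–467.

[9] D. Mubayi, An explicit construction for a Ramsey problem, *Combinatorica* 24 (2004), 313–324.
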